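\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{A short proof of the expected supremum theorem\\ in optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christensen, Salminen and Ta proved that a threshold rule solves the
discounted stopping problem for a real-valued Hunt process when the reward
is the expected supremum of a suitable function along the path. We derive
their theorem from one application of the strong Markov property. The proof
needs no excessive functions, no martingale theorems and no general theory
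of optimal stopping. It also covers two-sided rules.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\geq0}$ be a strong Markov process on a set $S\subset\R$,
with law $\Pro_x$ when $X_0=x$, and let $\mathcal M$ be the class of its
stopping times. Given a discount rate $\beta>0$ and a reward function
$G\geq0$, put
\[
Y_t:=\e^{-\beta t}G(X_t),\qquad Y_\infty:=\limsup_{t\to\infty}Y_t .
\]
The optimal stopping problem asks for the value
\begin{equation}\label{OSP}\tag{*}
V(x):=\sup_{\tau\in\mathcal M}\E_x(Y_\tau)
\end{equation}
and for a stopping time that attains it.

For random walks and L\'evy processes, solutions of \eqref{OSP} in terms of
the maximum of the process were found by Darling, Liggett and Taylor
\cite{DLT}, Mordecki \cite{M}, Novikov and Shiryaev \cite{NS}, Surya
\cite{S}, and Deligiannidis, Le and Utev \cite{DLU}. Christensen, Salminen
and Ta \cite{CST} showed that independent increments are not essential.
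Their main result, \cite[Theorem 2.4]{CST}, solves \eqref{OSP} for a Hunt
process by comparing $G$ with a function of the form
\[
x\mapsto\E_x\Big(\sup_{0\leq t\leq T}\hat f(X_t)\Big),
\]
where $T$ is an independent exponential time. The method was developed
further by Alvarez and Matom\"aki \cite{AM} and by Christensen and Salminen
\cite{CS}.

The proof in \cite{CST} has two halves. The upper bound for $V$ comes from
potential theory. An expected supremum is excessive, as in F\"ollmer and
Knispel \cite{FK}; an excessive function yields a right continuous
supermartingale; and optional sampling applies to the latter. The lower
bound comes from a strong Markov computation at the threshold time.

We show that the first half can be dropped. When the computation is made at
an arbitrary stopping time $\tau$, it gives both bounds, because a supremum
over $[\tau,T]$ is at most the supremum over $[0,T]$. It also shows that
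$Y_\infty=0$. The idea of comparing these two suprema is not ours. It
underlies the level crossing principle of Bank and F\"ollmer \cite{BF} and
the treatment of American calls by El Karoui and Meziou
\cite[Theorem 3.1]{KM}.

Section \ref{sec:ver} contains the proof and its two-sided counterpart, and
Section \ref{sec:comp} compares it with the earlier arguments. The examples
in Section \ref{sec:ex} concern two boundary cases in which the statements
printed in \cite{CST} have to be amended.

\section{Main results}
\subsection{Verification theorems}\label{sec:ver}

The setting is that of \cite{CST}. Thus $X$ is a Hunt process on $S$ with
infinite lifetime, and $(\mathcal F_t)$ is its natural filtration with the
usual augmentation. We use the defining properties of such a process:
\begin{itemize}
\item the paths are right continuous and have left limits in $S$;
\item (strong Markov property) for $\tau\in\mathcal M$ and measurable
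$\Phi\geq0$,
\[
\E_x\big(\Phi(X_{\tau+\cdot})\,|\,\mathcal F_\tau\big)
=\E_{X_\tau}\big(\Phi(X)\big)\quad\text{a.s. on }\{\tau<\infty\};
\]
\item (quasi left continuity) if stopping times $\sigma_n$ increase to
$\sigma$, then $X_{\sigma_n}\to X_\sigma$ a.s.\ on $\{\sigma<\infty\}$.
\end{itemize}
Entrance times of Borel sets are stopping times, and suprema of Borel
functions along the path are random variables, see \cite[Section I.10]{BG}.
Here, as in \cite{CST}, this is what gives the statements a meaning.

Let $T$ be independent of $X$ and exponentially distributed with rate
$\beta$. Write $M_T:=\sup_{t\leq T}X_t$ and $I_T:=\inf_{t\leq T}X_t$. Each
of these is a value or a left limit of the path, and so lies in $S$. The
reward $G\geq0$ is lower semicontinuous, and
\begin{equation}\label{int}
\E_x\Big(\sup_{t\geq0}Y_t\Big)<\infty,\qquad x\in S.
\end{equation}

\begin{lemma}\label{lem}
Let $f:S\to[0,\infty)$ be a Borel function such that
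\[
G(x)\leq u(x):=\E_x\Big(\sup_{0\leq t\leq T}f(X_t)\Big),\qquad x\in S.
\]
Let $\tau^*$ be a stopping time with $f(X_t)=0$ for $t<\tau^*$ and
$G(X_{\tau^*})=u(X_{\tau^*})$ on $\{\tau^*<\infty\}$. Then $V=u$, and
$\tau^*$ is optimal.
\end{lemma}

\begin{proof}
Put $Z_t:=\sup_{t\leq s\leq T}f(X_s)$ for $t\leq T$, and $Z_t:=0$ for
$T<t\leq\infty$. Then $Z$ is non-increasing and $Z_{\tau^*}=Z_0$. For any
$\tau\in\mathcal M$, integrating out $T$ and using the strong Markov
property gives
\begin{align}
\E_x(Z_\tau)
&=\E_x\Big(\e^{-\beta\tau}\int_0^\infty\beta\e^{-\beta r}
\sup_{0\leq s\leq r}f(X_{\tau+s})\,dr\,;\,\tau<\infty\Big)\nonumber\\
&=\E_x\big(\e^{-\beta\tau}u(X_\tau)\,;\,\tau<\infty\big)
\ \geq\ \E_x(Y_\tau\,;\,\tau<\infty),\label{key}
\end{align}
with equality for $\tau=\tau^*$. Since $Z_\tau\leq Z_0=Z_{\tau^*}$, it
follows that
\begin{equation}\label{both}
\E_x(Y_\tau\,;\,\tau<\infty)\leq\E_x(Z_0)=u(x)
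=\E_x(Y_{\tau^*}\,;\,\tau^*<\infty).
\end{equation}

This proves the lemma once we know that $Y_\infty=0$ a.s. Let
$\varepsilon>0$ and let $A\subset[n,\infty)$ be finite. Applying
\eqref{key} to the first $t\in A$ with $Y_t>\varepsilon$, taken to be
$\infty$ if there is none, we get
\[
\varepsilon\,\Pro_x(Y_t>\varepsilon\text{ for some }t\in A)\leq\E_x(Z_n).
\]
Let $A$ increase to $\mathbb Q\cap[n,\infty)$. As $G$ is lower
semicontinuous and $X$ is right continuous, $Y_t>\varepsilon$ implies that
$Y>\varepsilon$ on some interval $[t,t+\delta)$. Hence
\[
\varepsilon\,\Pro_x(Y_\infty>\varepsilon)\leq\E_x(Z_n)
\leq\E_x(Z_0\,;\,T\geq n).
\]
The right-hand side tends to $0$ as $n\to\infty$, because
$\E_x(Z_0)<\infty$ by \eqref{both} and \eqref{int}.
\end{proof}

We can now prove the theorem of Christensen, Salminen and Ta.

\begin{thm}[One-sided case]\label{thm:one}
Let $\hat f:S\to\R$ be upper semicontinuous, let $x^*\in S$, and suppose
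that
\begin{enumerate}[(a)]
\item $\hat f\leq0$ on $S\cap(-\infty,x^*]$, while $\hat f$ is positive and
non-decreasing on $S\cap(x^*,\infty)$;
\item $\E_x\big(\sup_{0\leq t\leq T}\hat f(X_t)\big)\geq G(x)$ for all
$x\in S$, with equality if $x\geq x^*$.
\end{enumerate}
Then $\tau^*:=\inf\{t\geq0:X_t>x^*\}$ is optimal in \eqref{OSP}, and
\begin{equation}\label{value}
V(x)=\E_x\Big(\sup_{0\leq t\leq T}\hat f(X_t)1_{\{X_t>x^*\}}\Big)
=\E_x\Big(\hat f(M_T)1_{\{M_T>x^*\}}\Big).
\end{equation}
If $\hat f(x^*)=0$, then $>$ may be replaced by $\geq$ in \eqref{value}.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem} to $f:=\hat f\vee0=\hat f\,1_{(x^*,\infty)}$.
Clearly $f(X_t)=0$ for $t<\tau^*$, and $G\leq u$ by (b). If
$\tau^*<\infty$, right continuity puts $y:=X_{\tau^*}$ in the closure of
$S\cap(x^*,\infty)$. So $y\geq x^*$, and $\hat f(y)\geq0$ by upper
semicontinuity. Along a path started at $y$ the suprema of $\hat f$ and $f$
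therefore agree, and (b) gives $G(y)=u(y)$. The lemma yields the optimality
of $\tau^*$ and the first equality in \eqref{value}.

For the second equality we show that $\sup_{t\leq T}f(X_t)=f(M_T)$ a.s.
Monotonicity of $f$ gives ``$\leq$''. Conversely, fix a rational $q$. The
set $F:=\{f\geq q\}$ is closed in $S$, and the stopping times
$\sigma_n:=\inf\{t\geq0:\operatorname{dist}(X_t,F)<1/n\}$ increase to a
limit $\sigma$. On $\{M_T\in F\}$ we have $\sigma\leq T$, and quasi left
continuity gives $X_\sigma\in F$ a.s. Thus, a.s.\ for all rational $q$,
$f(M_T)\geq q$ implies $\sup_{t\leq T}f(X_t)\geq q$. This proves
``$\geq$''. The last assertion of the theorem is obvious.
\end{proof}

\begin{remark}\label{rem:boundary}
In \cite{CST} formula \eqref{value} is printed with $\geq$. Theorem
\ref{thm:one} contains that version in every case in which it is true.
Indeed, (a) and upper semicontinuity force $\hat f(x^*)=0$ whenever $x^*$
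is a limit of larger points of $S$. If $\hat f(x^*)<0$, then $x^*$ is not
such a limit, so $\tau^*>0$ a.s.\ under $\Pro_{x^*}$, and
$\Pro_{x^*}(M_T=x^*)>0$. By \eqref{value},
\[
\E_{x^*}\Big(\hat f(M_T)1_{\{M_T\geq x^*\}}\Big)
=V(x^*)+\hat f(x^*)\,\Pro_{x^*}(M_T=x^*)<V(x^*).
\]
Section \ref{ex:chain} shows that this case can occur.
\end{remark}

\begin{remark}
Condition \eqref{int} may be omitted. It served only to ensure
$u(x)<\infty$, and if $u(x)=\infty$ then \eqref{both} already shows that
$\tau^*$ has infinite expected reward. The monotonicity of $\hat f$ and the
quasi left continuity of $X$ were used only to rewrite $V$ in terms of
$M_T$.
\end{remark}

Lemma \ref{lem} does not involve the order of the real line, so it handles
exit times of intervals equally well.

\begin{thm}[Two-sided case]\label{thm:two}
Let $C\subset\R$ be a non-empty interval, let $D$ be the closure of
$S\setminus C$ in $S$, and let $\hat f:S\to\R$ be a Borel function such
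that
\begin{enumerate}[(a)]
\item $\hat f\leq0$ on $S\cap C$ and $\hat f\geq0$ on $D$;
\item $\E_x\big(\sup_{0\leq t\leq T}\hat f(X_t)\big)\geq G(x)$ for all
$x\in S$, with equality if $x\in D$.
\end{enumerate}
Then $\tau^*:=\inf\{t\geq0:X_t\notin C\}$ is optimal in \eqref{OSP}, and
\[
V(x)=\E_x\Big(\sup_{0\leq t\leq T}\hat f(X_t)1_{\{X_t\notin C\}}\Big).
\]
If in addition $\hat f$ is upper semicontinuous, non-increasing to the left
of $C$ and non-decreasing to the right of $C$, then
\[
V(x)=\E_x\Big(\hat f(I_T)1_{\{I_T\notin C\}}\vee
\hat f(M_T)1_{\{M_T\notin C\}}\Big).
\]
\end{thm}

\begin{proof}
Take $f:=\hat f\vee0=\hat f\,1_{S\setminus C}$. Then $G\leq u$, and
$f(X_t)=0$ for $t<\tau^*$. Along a path started in $D$ the suprema of
$\hat f$ and $f$ agree, so $G=u$ on $D$. Since $X_{\tau^*}\in D$ on
$\{\tau^*<\infty\}$, Lemma \ref{lem} gives the first part.

Under the additional hypotheses, monotonicity yields
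$\sup_{t\leq T}f(X_t)\leq f(I_T)\vee f(M_T)$. The proof above that
$f(M_T)\leq\sup_{t\leq T}f(X_t)$ a.s.\ needed only that $f$ is upper
semicontinuous and that $M_T$ lies in the closure of $\{X_t:t\leq T\}$. It
therefore applies here to both $M_T$ and $I_T$, and gives the reverse
inequality.
\end{proof}

\begin{remark}
The choice $C=[x_*,x^*]$ corresponds to \cite[Theorem 2.6]{CST}, whose
hypotheses need to be amended. It is restated in \cite{AM} with $\hat f$
upper semicontinuous and positive outside $C$. Equality in (b) must also be
required at the endpoints that belong to $D$, see Section \ref{ex:bm}. An
open interval $C$, bounded or not, allows $\hat f$ to be positive at the
endpoints; one then stops as soon as an endpoint is reached or passed.
\end{remark}

\subsection{Connection to earlier proofs}\label{sec:comp}

For threshold times, the identity in \eqref{key} is essentially the
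computation that gives the lower bound in \cite{CST}; it appears again in
\cite{CS}. Besides this computation, the proof in \cite{CST} invokes
\begin{enumerate}[(i)]
\item the $\beta$-excessivity of $u$, \cite[Lemma 2.2]{CST};
\item the theorem that $t\mapsto\e^{-\beta t}u(X_t)$ is a.s.\ c\`adl\`ag
when $u$ is $\beta$-excessive, see \cite{CW};
\item optional sampling in continuous time, at possibly infinite stopping
times;
\item the description of $V$ as the least $\beta$-excessive majorant of
$G$.
\end{enumerate}
None of these is used above. The deep ingredient (ii) is there to pass from
an inequality at fixed times to one at stopping times. No such passage is
needed for $Z$, which is monotone path by path.

The closest arguments are those in \cite{BF} and \cite{KM}. They start from
an exact representation of a process by running suprema, and they are not
concerned with the reward $Y_\infty$ or with the formula in terms of $M_T$.
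In \cite[Theorem 3.1]{KM} the monotonicity of the remaining supremum is
used to build a supermartingale dominating the Snell envelope, for a
process of class (D) in a quasi left continuous filtration. Lemma
\ref{lem} compares expectations directly, as \cite{BF} does, and involves
only non-negative random variables. It then uses \eqref{key} a second time
to dispose of $Y_\infty$, by the first passage argument familiar from the
maximal inequalities of Ville and Doob. This is what keeps martingale
convergence out of the proof.

The second paragraph of the proof of Theorem \ref{thm:one} supplies a step
which \cite{CST} attributes to monotonicity alone. Monotonicity is not
enough if $\hat f$ has jumps, since $M_T$ may be a left limit that the path
does not attain. The remedy is the standard approximation of the entrance
time of a closed set, cf.\ \cite[Section I.10]{BG}. For continuous $\hat f$
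the step is unnecessary.

\section{Examples}\label{sec:ex}

\subsection{Markov chain}\label{ex:chain}

Let $S=\{0,1\}$, and let $X$ jump at rate $\beta$ from $0$ to the absorbing
state $1$. Take $G(x)=x$, $x^*=0$, $\hat f(0)=-1$ and $\hat f(1)=1$. Under
$\Pro_0$ the jump precedes $T$ with probability $1/2$. Hence
$\E_x(\sup_{t\leq T}\hat f(X_t))=G(x)$ in both states, and Theorem
\ref{thm:one} applies. It gives $V(0)=1/2$, which is indeed the expected
discount factor at the jump. With $\geq$ in place of $>$, both expectations
in \eqref{value} would be $0$ at $x=0$.

\subsection{Brownian motion}\label{ex:bm}

Let $X$ be a standard Brownian motion, $C=[-1,1]$ and
$\hat f(x)=(|x|-1)^+$. The function
$u(x)=\E_x(\sup_{t\leq T}\hat f(X_t))$ is positive and Lipschitz
continuous. So $G:=u\,1_{\R\setminus C}$ is lower semicontinuous and
satisfies \eqref{int}. All hypotheses of Theorem \ref{thm:two} hold, except
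for equality in (b) at $\pm1$. Started at $0$, the exit time from $C$ earns
nothing, because $G(\pm1)=0$, whereas the hitting time of $2$ has positive
expected reward. Thus equality outside $C$ alone does not make the exit
time optimal.

\end{document}
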